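\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}

\title{The Computational Cost of Revealed Preference Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Generalised Axiom of Revealed Preference (GARP) can be tested in less than quadratic time. For $T$ observations the best known algorithm takes order $T^2$ steps and the known lower bound is of order $T\log T$. We show that the answer depends on the number of goods. With two or three goods, GARP can be tested in nearly linear time. With any fixed number of goods, it can be tested in time $O(T^{2-\delta})$ for some $\delta>0$. If the number of goods grows, however slowly, this is impossible under the Orthogonal Vectors Hypothesis. Unconditionally, GARP has a subquadratic test exactly when one can decide in subquadratic time whether any of $T$ bundles lies in any of $T$ budget sets. We also show that, with three goods, the weak axiom is at least as hard as detecting a point--line incidence, and so is conjecturally harder to test than the strong axiom. Afriat's inequalities and efficiency index also admit subquadratic algorithms.
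\end{abstract}

\section{Introduction}

A finite set of consumer choices is consistent with utility maximisation if and only if it satisfies GARP. Applied work runs this test many times over, inside efficiency indices, power calculations and searches for consumer types. A basic question is how much computation one test requires.

Varian (1982) tests $T$ observations in $O(T^3)$ steps by forming a transitive closure. Talla Nobibon, Smeulders and Spieksma (2015) reduce this to $O(T^2)$ by using strongly connected components, and prove a lower bound of $\Omega(T\log T)$; see also the survey by Smeulders, Crama and Spieksma (2019). To our knowledge the gap has remained open, even for three goods. Quadratic time looks natural, because the revealed preference relation has $T^2$ entries. This paper shows that the relation need never be written down. We give a truly subquadratic test, meaning one with running time $O(T^{2-\delta})$ for some $\delta>0$, for every fixed number $K$ of goods. For $K\le 3$ it is optimal up to logarithmic factors. For larger $K$ we show that any improvement in the exponent would improve the best published algorithm for halfspace emptiness in $\R^K$. For growing $K$, the quadratic exponent is optimal under a standard hypothesis. We also find that the weak axiom (WARP), although logically simpler than the strong axiom (SARP), appears to be the more expensive of the two to test.

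Our analysis draws on computational geometry. Searching an implicit graph by deleting visited vertices from a data structure is an idea of Imai and Asano (1986), and de Berg, Overmars and Schwarzkopf (1994) detect cycles in geometric relations without listing them. The data structures we use are due to Agarwal and Matou\v{s}ek (1995), Brodal and Jacob (2002) and Chan (2020). The hardness of inner product search in low dimensions is due to Williams (2018), Chen (2018) and Saha, Xu and Ye (2026). Boodaghians and Vetta (2015) relate three-good data to oriented disc graphs in order to study a different problem, the removal of as few observations as possible.

\section{Illustration}

Suppose that there are two goods, that prices are always $(1,1)$, and that the bundle chosen at observation $i$ is $(i,i)$. There are $T(T-1)/2$ strict revealed preferences, and existing tests inspect all of them. A depth-first search needs much less. At each step it asks only whether \emph{some bundle not yet visited} is affordable at the current observation. Each answer either uses up a bundle or disposes of an observation, so at most $2T$ questions are asked. Each question concerns the cheapest remaining bundle, which is a vertex of a convex hull.

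WARP asks something different, namely whether two observations can each afford the other's bundle. Consider the following data on three goods, with a parameter $t>0$:
\[
\bm p_1=(1,2,1),\quad \bm x_1=(0,1,2),\qquad
\bm p_2=(2,3,1),\quad \bm x_2=(1,0,t+2).
\]
Here $\bm p_1\cdot(\bm x_2-\bm x_1)=t-1$ and $\bm p_2\cdot(\bm x_1-\bm x_2)=1-t$. WARP therefore fails exactly when $t=1$, that is, when the point $(1,t)$ lies on the diagonal of the plane. We show below that any collection of points and lines can be encoded in this way. A test of WARP must then find an exact coincidence, for which convex hulls are of no obvious help.

\section{Preliminaries}

\subsection{Revealed preference}

There are $K\ge2$ goods and $T\ge 2$ observations. Observation $i\in[T]:=\{1,\dots,T\}$ consists of prices $\bm p_i\in\R^K_{++}$ and a bundle $\bm x_i\in\R^K_+\setminus\{\bm 0\}$. Put $\bm r_i=\bm p_i/(\bm p_i\cdot\bm x_i)$.

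\begin{definition}[Graph and axioms]
The \emph{revealed preference graph} on $[T]$ has an edge $i\to j$ whenever $\bm r_i\cdot\bm x_j\le1$. The edge is \emph{strict} if $\bm r_i\cdot\bm x_j<1$. The data satisfy \emph{GARP} if no directed cycle contains a strict edge. They satisfy \emph{SARP} if no directed cycle contains two different bundles. They satisfy \emph{WARP} if no cycle of length two contains two different bundles.
\end{definition}

By Afriat's Theorem (Afriat, 1967; Varian, 1982), GARP holds if and only if there are \emph{Afriat numbers} $U_i\in\R$ and $\lambda_i>0$ such that
\begin{equation}\label{e:afriat}
U_j\le U_i+\lambda_i(\bm r_i\cdot\bm x_j-1)\qquad\text{for all }i,j\in[T].
\end{equation}
The concave function $\min_i\{U_i+\lambda_i(\bm r_i\cdot\bm x-1)\}$ then rationalises the data.

A \emph{component} is a strongly connected component of the graph. An ordering of the components is \emph{topological} if every edge between two components runs from the earlier to the later. An edge lies on a cycle exactly when its ends are in one component. Hence, as Talla Nobibon et al.\ (2015) observe, GARP holds if and only if no component contains a strict edge. Likewise, SARP holds if and only if each component contains only one distinct bundle.

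\subsection{Geometric search}

Running times count arithmetic operations and comparisons on real numbers. Implied constants may depend on $\varepsilon$, and on $K$ when it is fixed. For $d\ge2$ write
\[
\gamma_d:=2-\frac{2}{\lfloor d/2\rfloor+1}.
\]
Thus $\gamma_2=\gamma_3=1$, $\gamma_4=\gamma_5=4/3$ and $\gamma_6=\gamma_7=3/2$. We use two published results on sets of at most $n$ points.

\begin{itemize}
\item[(F1)] In $\R^3$, after $O(n\log n)$ preprocessing, one can delete a point or find a point minimising a given linear function in amortised time $O(\log^4n)$ (Chan, 2020). In $\R^2$ the time is $O(\log n)$ (Brodal and Jacob, 2002).
\item[(F2)] Fix $d\ge3$ and $\varepsilon>0$. In $\R^d$, after $O(n^{\gamma_d+\varepsilon})$ preprocessing, one can insert or delete a point in amortised time $O(n^{\gamma_d-1+\varepsilon})$. The $k$ points in a given halfspace can be listed in time $O(n^{\gamma_d-1+\varepsilon}+k)$. This is the result of Agarwal and Matou\v{s}ek (1995), with their space parameter set to $n^{\gamma_d}$.
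\end{itemize}
Degenerate inputs, and the choice between open and closed halfspaces, are handled by the usual symbolic perturbation.

\begin{definition}[Search structure]
Fix query vectors $\bm a_1,\dots,\bm a_n$ and points $\bm y_1,\dots,\bm y_n$. A \emph{search structure} supports two operations. \textsc{Delete}$(j)$ removes $\bm y_j$. \textsc{Find}$(i)$ returns a remaining index $j$ with $\bm a_i\cdot\bm y_j\le1$, or reports that there is none.
\end{definition}

\begin{lemma}[Implicit search]\label{l:search}
Take one search structure with queries $(\bm r_i)$ and points $(\bm x_j)$, and another with queries $(\bm x_j)$ and points $(\bm r_i)$. The components can be listed in topological order using at most $2T$ \textsc{Find} and $T$ \textsc{Delete} operations on each structure, and $O(T)$ further steps.
\end{lemma}

\begin{proof}
All proofs are collected in Appendix~\ref{s:proofs}.
\end{proof}

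The lemma rests on the symmetry of the inner product. A price vector defines a halfspace of affordable bundles, and a bundle defines a halfspace of normalised prices at which it is affordable. Edges can therefore be followed in either direction by the same method.

\section{The Cost of Testing Rationality}

We begin with the algorithm, then show how far it can be improved, and finally turn to the weak axiom.

\subsection{Subquadratic tests}

\begin{theorem}[Subquadratic test of GARP]\label{t:upper}
Let $K$ and $\varepsilon>0$ be fixed. GARP and SARP can be tested in time
\[
O(T\log T)\ \text{ if }K=2,\qquad
O(T\log^4T)\ \text{ if }K=3,\qquad
O(T^{\gamma_K+\varepsilon})\ \text{ if }K\ge4.
\]
When GARP fails, a violating cycle can be found within the same time.
\end{theorem}

\begin{proof} See Appendix~\ref{a:upper}. \end{proof}

The theorem places no restriction on the data. In particular, the graph may have order $T^2$ edges and ties may occur. The saving arises because the algorithm follows only $O(T)$ edges and certifies the absence of others many at a time. The exponent rises with $K$ because convex hulls become more complicated. The next result shows that any test must confront this difficulty.

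\subsection{Lower bounds}

\begin{definition}[Affordability problem]
Given $\bm a_1,\dots,\bm a_n\in\R^K_{++}$ and $\bm y_1,\dots,\bm y_n\in\R^K_+$, decide whether $\bm a_i\cdot\bm y_j\le1$ for some $i,j$. The \emph{strict form} asks whether $\bm a_i\cdot\bm y_j<1$ for some $i,j$.
\end{definition}

This problem involves no cycles and no transitivity. For rational inputs its two forms differ only in precision. If all numerators and denominators are below $2^B$, then $\bm a_i\cdot\bm y_j$ either equals one or differs from one by at least $2^{-2KB}$. Multiplying each $\bm a_i$ by $1+2^{-2KB-1}$ thus turns the strict form into the ordinary one.

\begin{theorem}[Equivalence with affordability]\label{t:equiv}
Let $K\ge2$ be arbitrary.
\begin{itemize}
\item[(a)] The affordability problem reduces, in $O(nK)$ steps, to one test of GARP with $2n$ observations and the same $K$ goods.
\item[(b)] Suppose that both forms of the affordability problem with $K$ goods can be solved in time $c\,n^{2-\delta}$ for every $n$, where $c\ge K$ and $0<\delta\le1$. Then a randomised algorithm, which never errs, tests GARP with $K$ goods in expected time $O(c\,T^{2-\delta/9})$. The implied constant is absolute.
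\end{itemize}
\end{theorem}

\begin{proof} See Appendix~\ref{a:equiv}. \end{proof}

Part (a) turns the budgets and the bundles into two groups of observations. Each group is consistent by itself, and one group is strictly revealed preferred to the other. A single edge in the opposite direction is then both necessary and sufficient for a violation.

Part (b) is less immediate. A graph search chooses its questions one at a time, while the assumed algorithm is fast only on large batches. We resolve this by treating observations differently according to how many unvisited bundles they can afford. If there are many, random guessing finds one quickly. If there are few, we list them once and for all, in a batch with other such observations. For rational data, the two parts show that GARP has a truly subquadratic randomised test exactly when affordability does.

To draw consequences we recall three benchmarks. \emph{Halfspace emptiness} asks whether any of $n$ closed halfspaces in $\R^d$ contains any of $n$ points. Its best published exponent is $\gamma_d$. \emph{Hopcroft's problem} asks whether any of $n$ hyperplanes in $\R^d$ passes through any of $n$ points. Its best published exponent is $2-2/(d+1)$ (see Chan and Zheng, 2022). In the plane this is $4/3$, which is conjectured to be optimal and is so for a natural class of algorithms (Erickson, 1996). The \emph{Orthogonal Vectors Hypothesis} (OVH) states that for each $\delta>0$ there is a $C$ such that no $O(n^{2-\delta})$ algorithm detects an orthogonal pair between two sets of $n$ vectors in $\{0,1\}^{C\log n}$. We use the following result.

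\begin{itemize}
\item[(F3)] Assume OVH, and let $d(n)\to\infty$ be efficiently constructible. Computing $\max_{i,j}\bm u_i\cdot\bm v_j$ for two sets of $n$ vectors in $\mathbb Z^{d(n)}$, with entries of $n^{o(1)}$ bits, requires time $n^{2-o(1)}$ (Saha, Xu and Ye, 2026).
\end{itemize}

\begin{corollary}[Limits to faster tests]\label{c:lower}\leavevmode
\begin{itemize}
\item[(a)] Fix $K$ and $\alpha\ge1$. An $O(T^\alpha)$ test of GARP with $K$ goods solves halfspace emptiness in $\R^K$ in time $O(n^\alpha)$.
\item[(b)] For $\alpha\ge1$, an $O(T^\alpha)$ test of GARP with five goods solves Hopcroft's problem in the plane in time $O(n^\alpha)$.
\item[(c)] Assume OVH, and let $K(T)\to\infty$ be efficiently constructible with $K(T)=T^{o(1)}$. Testing GARP with $K(T)$ goods, on rational data with entries of $T^{o(1)}$ bits, requires time $T^{2-o(1)}$.
\end{itemize}
\end{corollary}

\begin{proof} See Appendix~\ref{a:lower}. \end{proof}

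Theorem~\ref{t:upper} and part (c) together answer the question with which we began. Under OVH, truly subquadratic tests exist for every fixed number of goods and cease to exist as soon as that number tends to infinity. These lower bounds are conditional, and hypotheses of this kind can fail (Alman and Vassilevska Williams, 2026). Theorem~\ref{t:equiv} does not depend on them. Any future polynomial saving for the affordability problem passes to GARP, and conversely.

\subsection{The weak axiom}

With two goods WARP and SARP coincide (Rose, 1958), so Theorem~\ref{t:upper} covers both. With three goods they part company, computationally as well as logically.

\begin{theorem}[Hardness of WARP]\label{t:warp}
Fix $d\ge2$. Hopcroft's problem in $\R^d$ reduces, in time $O(n\log n)$, to at most $d$ tests of WARP, each with at most $2n$ observations and $K=2d-1$ goods.
\end{theorem}

\begin{proof} See Appendix~\ref{a:warp}. \end{proof}

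For $K=3$, SARP can be tested in time $O(T\log^4T)$, while WARP needs time $T^{4/3-o(1)}$ unless the conjecture on Hopcroft's problem is false. A similar gap appears for every odd $K=2d-1$. The exponent for SARP is at most $2-2/d+\varepsilon$, and any exponent for WARP below $2-2/(d+1)$ would improve the best published exponent for Hopcroft's problem. The explanation is that a test of SARP may stop at any cycle. A test of WARP must decide whether there is a cycle of length two in a graph that may be full of longer ones.

\section{Utility Functions and Efficiency Indices}

Applications usually require more than a verdict. When the data pass, one wants a rationalising utility function. The constructions of Varian (1982) and Fostel, Scarf and Todd (2004) examine every pair of observations. When the data fail, one wants a measure of the failure. Say that \emph{$e$-GARP} holds if GARP holds for the graph obtained by replacing each $\bm r_i$ with $\bm r_i/e$. The efficiency index of Afriat (1973) is
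\[
e^*:=\sup\{e\in(0,1]:\ e\text{-GARP holds}\}.
\]
Smeulders, Spieksma, Cherchye and De Rock (2014) compute it exactly by searching among all $T^2$ expenditure ratios.

\begin{theorem}[Afriat numbers and the efficiency index]\label{t:afriat}
Let $K$ and $\varepsilon>0$ be fixed.
\begin{itemize}
\item[(a)] If GARP holds, Afriat numbers can be computed in expected time $O(T^{\gamma_{K+1}+\varepsilon})$.
\item[(b)] If prices and quantities are integers no larger than $H\ge2$, then $e^*$ can be computed exactly in $O(\log H)$ times the time given in Theorem~\ref{t:upper}.
\end{itemize}
\end{theorem}

\begin{proof} See Appendix~\ref{a:afriat}. \end{proof}

Part (a) satisfies all $T^2$ inequalities in \eqref{e:afriat} without inspecting most of them. Its exponent is $\gamma_{K+1}$ because utility adds a coordinate. Since $\gamma_{K+1}=\gamma_K$ for even $K$, constructing a utility function then has the same exponent as our test.

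\section{Concluding Remarks}

The quadratic cost of testing GARP is avoidable for every fixed number of goods, and with up to three goods the test takes little longer than reading the data. When the number of goods grows, the quadratic exponent is optimal under OVH. In both regimes the obstacle is a single geometric question, whether some bundle is affordable at some budget. Transitivity never turns a subquadratic problem into a quadratic one, and for three goods it appears to make testing easier.

The bounds are asymptotic, and we have not implemented the data structures on which they rely. We also prove no unconditional polynomial lower bound beyond the linear one. The exact exponent for fixed $K\ge4$ is tied to the open problem of halfspace emptiness, and the exact exponent for WARP with three goods remains to be found.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
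\item Afriat, S. N. (1967). The construction of utility functions from expenditure data. \emph{International Economic Review} 8, 67--77.
\item Afriat, S. N. (1973). On a system of inequalities in demand analysis: an extension of the classical method. \emph{International Economic Review} 14, 460--472.
\item Agarwal, P. K. and J. Matou\v{s}ek (1995). Dynamic half-space range reporting and its applications. \emph{Algorithmica} 13, 325--345.
\item Alman, J. and V. Vassilevska Williams (2026). Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
\item de Berg, M., M. Overmars and O. Schwarzkopf (1994). Computing and verifying depth orders. \emph{SIAM Journal on Computing} 23, 437--446.
\item Boodaghians, S. and A. Vetta (2015). Testing consumer rationality using perfect graphs and oriented discs. arXiv:1507.07581.
\item Brodal, G. S. and R. Jacob (2002). Dynamic planar convex hull. \emph{Proceedings of FOCS}.
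\item Chan, T. M. (2020). Dynamic geometric data structures via shallow cuttings. \emph{Discrete \& Computational Geometry} 64. arXiv:1903.08387.
\item Chan, T. M. and D. W. Zheng (2022). Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees. \emph{Proceedings of SODA}.
\item Chen, L. (2018). On the hardness of approximate and exact (bichromatic) maximum inner product. arXiv:1802.02325.
\item Clarkson, K. L. and P. W. Shor (1989). Applications of random sampling in computational geometry, II. \emph{Discrete \& Computational Geometry} 4, 387--421.
\item Erickson, J. (1996). New lower bounds for Hopcroft's problem. \emph{Discrete \& Computational Geometry} 16, 389--418.
\item Fostel, A., H. E. Scarf and M. J. Todd (2004). Two new proofs of Afriat's theorem. \emph{Economic Theory} 24, 211--219.
\item Imai, H. and T. Asano (1986). Efficient algorithms for geometric graph search problems. \emph{SIAM Journal on Computing} 15, 478--494.
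\item Rose, H. (1958). Consistency of preference: the two-commodity case. \emph{Review of Economic Studies} 25, 124--125.
\item Saha, B., Y. Xu and C. Ye (2026). Furthest pair requires quadratic time in superconstant dimension under SETH. arXiv:2606.25887.
\item Sharir, M. (1981). A strong-connectivity algorithm and its applications in data flow analysis. \emph{Computers \& Mathematics with Applications} 7, 67--72.
\item Smeulders, B., Y. Crama and F. C. R. Spieksma (2019). Revealed preference theory: an algorithmic outlook. \emph{European Journal of Operational Research} 272, 803--815.
\item Smeulders, B., F. C. R. Spieksma, L. Cherchye and B. De Rock (2014). Goodness-of-fit measures for revealed preference tests: complexity results and algorithms. \emph{ACM Transactions on Economics and Computation} 2(1).
\item Talla Nobibon, F., B. Smeulders and F. C. R. Spieksma (2015). A note on testing axioms of revealed preference. \emph{Journal of Optimization Theory and Applications} 166, 1063--1070.
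\item Varian, H. R. (1982). The nonparametric approach to demand analysis. \emph{Econometrica} 50, 945--973.
\item Vassilevska Williams, V. and R. Williams (2018). Subcubic equivalences between path, matrix, and triangle problems. \emph{Journal of the ACM} 65(5).
\item Williams, R. (2018). On the difference between closest, furthest, and orthogonal pairs. \emph{Proceedings of SODA}.
\end{list}}

\appendix
\section{Proofs}\label{s:proofs}

\subsection{Proof of Lemma~\ref{l:search}}

\begin{proof}
We use the algorithm of Kosaraju and Sharir (Sharir, 1981). It runs one depth-first search on the graph. It then runs a second on the reversed graph, choosing roots in decreasing order of their finishing times in the first. The trees of the second search are the components, and they appear in topological order.

To run a depth-first search, keep the current path on a stack and delete each vertex from the search structure when it is first visited. If $i$ is on top of the stack, call \textsc{Find}$(i)$. If this returns $j$, then $j$ is an unvisited out-neighbour of $i$, and we push it. Otherwise $i$ has no unvisited out-neighbour, and we pop it. Every vertex is pushed once and popped once, which gives the stated counts. The first structure supplies the edges of the graph and the second supplies the reversed edges.
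\end{proof}

\subsection{Proof of Theorem~\ref{t:upper}}\label{a:upper}

We first build the search structure, and then apply Lemma~\ref{l:search}. Let $f(n)$ be $\log 2n$ if $K=2$, $\log^42n$ if $K=3$, and $n^{\gamma_K-1+\varepsilon}$ if $K\ge4$.

\begin{lemma}[Geometric search structure]\label{l:geo}
For $n$ points in $\R^K$, any sequence of $O(n)$ \textsc{Delete} and \textsc{Find} operations can be performed in time $O(nf(n))$, including preprocessing. The same holds if \textsc{Find} uses a strict inequality.
\end{lemma}

\begin{proof}
For $K\le3$, use (F1) to minimise $\bm a_i\cdot\bm y$ over the remaining points, and compare the minimum with one.

For $K\ge4$, apply (F2) with $\varepsilon/2$ in place of $\varepsilon$. To decide whether a halfspace is empty, run the listing query for the time it is allowed when $k=0$. Either it finishes and supplies the answer, or the halfspace is non-empty. To locate a point, place the indices at the leaves of a balanced binary tree and keep one structure for the points below each node. Starting at the root, descend repeatedly to a child whose points meet the halfspace. Each query or deletion involves $O(\log n)$ structures, and each level of the tree holds $n$ points in total. The resulting factor $\log n$ is $O(n^{\varepsilon/2})$.
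\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Lemmas~\ref{l:search} and~\ref{l:geo} give the components in time $O(Tf(T))$. SARP is then checked by comparing each bundle with one fixed bundle in its component.

For GARP, take each component $C$ in turn. Build a structure on $\{\bm x_j:j\in C\}$ and make a strict query with $\bm r_i$ for every $i\in C$. This finds a strict edge inside $C$ if there is one. Since $f$ is increasing, the total cost is $O(\sum_C|C|f(|C|))=O(Tf(T))$. If a strict edge $i\to j$ is found, one further depth-first search from $j$ gives a path to $i$, and hence a violating cycle.
\end{proof}

The proof never uses the identity $\bm r_i\cdot\bm x_i=1$. It therefore applies equally to $e$-GARP.

\subsection{Proof of Theorem~\ref{t:equiv}}\label{a:equiv}

\begin{proof}[Proof of part (a)]
Let $\bm1$ be the vector of ones. Replace $\bm y_j$ by $\bm y_j+\bm1$ and $\bm a_i$ by $\bm a_i/(1+\bm a_i\cdot\bm1)$. This preserves the answer and makes every coordinate of every $\bm y_j$ at least one. Let $\bm e_K$ be the last unit vector, and put $\eta=\frac12\min_ia_i^K$ and $\bm q=(1,\dots,1,\eta)$. Create two groups of observations:
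\[
\text{red } i:\ \text{prices }\bm a_i,\ \text{bundle }\bm e_K/a_i^K;\qquad
\text{blue } j:\ \text{prices }\bm q,\ \text{bundle }\bm y_j.
\]
Red expenditure equals one. So there is an edge from red $i$ to blue $j$ exactly when $\bm a_i\cdot\bm y_j\le1$. Moreover
\[
\bm q\cdot\bm e_K/a_i^K\le\tfrac12<1\le\bm q\cdot\bm y_j,
\]
so every blue observation has a strict edge to every red one. An affordable pair therefore gives a violating cycle of length two.

Suppose instead that there is no affordable pair. Then there is no edge from red to blue, and every cycle has a single colour. Along a red edge the quantity of good $K$ weakly falls, and along a blue edge the value $\bm q\cdot\bm y_j$ weakly falls. In both cases the fall is strict if the edge is strict. Hence no cycle contains a strict edge, and GARP holds.
\end{proof}

Part (b) follows from the next lemma. Its use of detection on small blocks to list a sparse set of pairs is in the spirit of Vassilevska Williams and Williams (2018).

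\begin{lemma}[From batches to single queries]\label{l:batch}
Under the hypothesis of part (b), each search structure in Lemma~\ref{l:search} can be implemented so that all answers are correct and any adaptive sequence of $O(T)$ operations takes expected time $O(c\,T^{2-\delta/9})$.
\end{lemma}

\begin{proof}
We may assume that $T$ is large. Put
\[
D=\lceil T^{2/3}\rceil,\qquad s=\lceil T^{1/9}\rceil,\qquad \pi=\frac{40\ln T}{D}<1 .
\]
A \emph{neighbour} of query $i$ is a remaining point $j$ with $\bm a_i\cdot\bm y_j\le1$. Each query is either \emph{listed} or \emph{unlisted}, and initially all are unlisted. A new phase begins at the start and after every $D$ deletions, so there are $O(T/D)$ phases.

\emph{Starting a phase.} Sample each remaining point independently with probability $\pi$, using fresh randomness. For each unlisted query, count its neighbours in the sample directly. Call the query \emph{light} if the count is at most $3\pi D$.

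Divide the light queries into groups of size $s$ and the remaining points into blocks of size $s$. Pad the last group and the last block by repetition. For each group and block, use the assumed algorithm to decide whether they contain a query and one of its neighbours. This is an affordability problem, because one side consists of vectors $\bm r_i$ and the other of bundles. If the answer is yes, examine all $s^2$ pairs. This produces the complete neighbour list of every light query. These queries are listed from now on.

\emph{Answering queries.} If $i$ is listed, advance a pointer through its list, past deleted points, and return the first remaining point if there is one. If $i$ is unlisted, try uniformly random indices in $[T]$ until a neighbour is found. After $T$ failures, scan all points. Since points are only ever deleted, every answer is correct.

\emph{The good event.} Condition on the history before a phase. By the Chernoff bounds, a query with at least $4D$ neighbours is declared light with probability at most $e^{-\pi D/8}=T^{-5}$. A query with at most $2D$ neighbours fails to be light with probability at most $e^{-\pi D/6}\le T^{-5}$. There are at most $T^2$ pairs of a query and a phase. So, with probability at least $1-T^{-3}$, the following both hold:
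\begin{itemize}
\item[(i)] every list has length at most $4D$;
\item[(ii)] every unlisted query has more than $2D$ neighbours at the start of each phase, and so more than $D$ throughout it.
\end{itemize}

\emph{Cost.} Counting neighbours in the samples takes expected time
\[
O\big((T/D)\cdot T\cdot\pi T\cdot K\big)=O(KT^{5/3}\log T).
\]
Each query is light at most once and each phase has at most one padded group. There are thus $O(T/s+T/D)=O(T/s)$ groups in all. The calls to the assumed algorithm cost
\[
O\big((T/s)^2\,c\,s^{2-\delta}\big)=O(c\,T^{2-\delta/9}).
\]
Under (i), at most $4DT$ calls return yes, and the direct examinations cost $O(DTs^2K)=O(KT^{17/9})$. The pointers move $O(DT)$ times in total. Under (ii), an unlisted query takes $O(KT/D)$ expected time, for a total of $O(KT^{4/3})$.

If the good event fails, the examinations and queries still cost only $O(KT^2)$, which is negligible in expectation. Finally $K\le c$ and $17/9\le2-\delta/9$, which gives the bound.
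\end{proof}

\begin{proof}[Proof of part (b)]
Lemmas~\ref{l:search} and~\ref{l:batch} give the components in the required time. For each component $C$, one call to the strict form, with inputs $(\bm r_i)_{i\in C}$ and $(\bm x_j)_{j\in C}$, decides whether $C$ contains a strict edge. These calls cost at most $c\sum_C|C|^{2-\delta}\le c\,T^{2-\delta}$.
\end{proof}

\subsection{Proof of Corollary~\ref{c:lower}}\label{a:lower}

\begin{proof}
The dimension of an affordability problem can be raised by one without changing any inner product: replace a coordinate $a^k$ by two copies of $a^k/2$, and $y^k$ by two copies of $y^k$. The two lists can be given equal length by repetition.

(a) Sort the halfspaces $\{\bm y:\bm a\cdot\bm y\le b\}$ into at most $3^K$ classes according to the signs of the coordinates of $\bm a$. Within a class, discard the coordinates on which $\bm a$ vanishes and reflect those on which it is negative. Then translate so that all points are strictly positive. A halfspace with $b\le0$ now contains no point, and each of the others can be divided by $b$. What remains is an affordability problem in at most $K$ dimensions. Apply Theorem~\ref{t:equiv}(a) to each class.

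(b) We use a standard lifting. The point $(s,t)$ lies on the line $\beta_1s+\beta_2t+\beta_3=0$ if and only if $(\beta_1s+\beta_2t+\beta_3)^2\le0$. This is a linear inequality in $(s^2,st,t^2,s,t)\in\R^5$. Apply part (a).

(c) Take an instance of (F3) with $d(n)=\lfloor K(2n)/2\rfloor$. Let $M$ be an integer exceeding the absolute value of every entry. Define strictly positive vectors in $\R^{2d}$ by
\[
\bm p_i=(M\bm1-\bm u_i,\ M\bm1+\bm u_i),\qquad
\bm y_j=(M\bm1+\bm v_j,\ M\bm1-\bm v_j).
\]
Then $\bm p_i\cdot\bm y_j=2dM^2-2\,\bm u_i\cdot\bm v_j$. For an integer $\theta$ with $|\theta|<dM^2$, put $\bm a_i=\bm p_i/(2dM^2-2\theta)$. We have $\bm u_i\cdot\bm v_j\ge\theta$ if and only if $\bm a_i\cdot\bm y_j\le1$. By Theorem~\ref{t:equiv}(a), binary search on $\theta$ finds the maximum inner product with $O(\log dM)=n^{o(1)}$ tests of GARP. Each has $2n$ observations, $K(2n)$ goods after padding, and rational entries of $n^{o(1)}$ bits. The claim follows from (F3).
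\end{proof}

\subsection{Proof of Theorem~\ref{t:warp}}\label{a:warp}

The proof first removes ties. It then encodes each hyperplane and each point as an observation.

\begin{proof}
Discard repeated points and hyperplanes. Sort the hyperplanes into $d$ classes according to the first non-zero coordinate of their normals, and treat each class separately. After permuting coordinates, the points are $(\bm s_j,t_j)\in\R^{d-1}\times\R$ and the hyperplanes are $t=\bm a_i\cdot\bm s+b_i$.

\emph{Removing ties.} Sort the vectors $(b_i,\bm a_i)$ lexicographically. For a consecutive difference, let $\Delta>0$ be its first non-zero entry and $\Lambda$ its largest absolute entry. If $0<\zeta\le\Delta/(4\Lambda)$, its inner product with $(1,\zeta,\dots,\zeta^{d-1})$ is positive. Choose $\zeta$ to satisfy this for all consecutive differences, and put $\bm\tau=(\zeta,\dots,\zeta^{d-1})$. The change of coordinates $\bm s\mapsto\bm s-\bm\tau$ replaces the $b_i$ by the distinct numbers $b_i+\bm a_i\cdot\bm\tau$. In the same way choose $\bm\sigma$ so that the numbers $t_j+\bm\sigma\cdot\bm s_j$ are distinct. The change $t\mapsto t+\bm\sigma\cdot\bm s$ leaves the $b_i$ unchanged. Both changes preserve incidences and take $O(n\log n)$ time to find. We may thus assume that the $b_i$ are distinct and that the $t_j$ are distinct.

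\emph{The observations.} To each hyperplane $i$ and point $j$ attach vectors $\bm\xi,\bm g\in\R^{d-1}\times\R^{d-1}$ and a number $z$:
\[
\begin{array}{llll}
\text{hyperplane } i: & \bm\xi_i=(\bm0,\bm a_i), & \bm g_i=(\bm a_i,\bm0), & z_i=b_i;\\[2pt]
\text{point } j: & \bm\xi_j=(\bm s_j,\bm0), & \bm g_j=(\bm0,-\bm s_j), & z_j=t_j.
\end{array}
\]
For each such object $k$ define an observation on $2d-1$ goods by
\[
\bm p_k=(M\bm1-\bm g_k,\ 1),\qquad
\bm x_k=(\bm\xi_k,\ z_k-M\bm1\cdot\bm\xi_k)+M'\bm1 .
\]
Here $M$ is large enough to make all prices positive, and $M'$ is then large enough to make all quantities positive. For any two objects $k$ and $l$,
\begin{equation}\label{e:diff}
\bm p_k\cdot(\bm x_l-\bm x_k)=z_l-z_k-\bm g_k\cdot(\bm\xi_l-\bm\xi_k).
\end{equation}
There is an edge $k\to l$ exactly when this is non-positive.

\emph{Violations.} If $k\ne l$ are both hyperplanes or both points, the last term of \eqref{e:diff} vanishes. Since $z_k\ne z_l$, only one of the two edges between them is present. For a hyperplane $i$ and a point $j$, \eqref{e:diff} gives
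\[
\bm p_i\cdot(\bm x_j-\bm x_i)=t_j-\bm a_i\cdot\bm s_j-b_i=-\,\bm p_j\cdot(\bm x_i-\bm x_j).
\]
Both edges are therefore present if and only if the point lies on the hyperplane.

Finally, check by sorting whether $\bm x_i=\bm x_j$ for some hyperplane $i$ and point $j$. If so, the last display shows that they are incident. If not, WARP fails if and only if there is an incidence.
\end{proof}

\subsection{Proof of Theorem~\ref{t:afriat}}\label{a:afriat}

Part (a) follows the recursion of Varian (1982). Each optimisation in it is performed by the random sampling method of Clarkson and Shor (1989), in the following form.

\begin{lemma}[Optimisation by listing]\label{l:opt}
Fix $d\ge3$. Consider a sequence of at most $T$ insertions of points in $\R^d$ and $O(T)$ queries. A query specifies a number $\theta_0$ and a function $\phi$ on the points inserted so far, and asks for $\max\{\theta_0,\max\phi\}$. Suppose that $\phi$ can be evaluated in constant time. Suppose also that, for each $\theta$, the set $\{\phi>\theta\}$ is cut out by an open halfspace computable in constant time. If the sequence is determined by the input and the answers to earlier queries, it can be processed in expected time $O(T^{\gamma_d+\varepsilon})$.
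\end{lemma}

\begin{proof}
Let $L=\lceil\log_2T\rceil$. Put each inserted point in $P_0$. For $\ell<L$, put each point of $P_\ell$ in $P_{\ell+1}$ independently with probability one half. Maintain (F2), with $\varepsilon/2$, on every $P_\ell$.

To answer a query, let $\theta$ be the maximum of $\theta_0$ and the values of $\phi$ on $P_L$. For $\ell=L-1,\dots,0$, list the points of $P_\ell$ with $\phi>\theta$ and update $\theta$ to include their values. The final $\theta$ is the correct answer. The answers do not depend on the random choices, and so neither does the sequence of operations.

The expected size of $P_L$ is at most one. Condition on $P_\ell$ and order it by decreasing $\phi$. Every point listed at level $\ell$ precedes the first point belonging to $P_{\ell+1}$. The expected number of such points is at most one. Each operation therefore takes expected amortised time $O(T^{\gamma_d-1+\varepsilon/2}\log T)$.
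\end{proof}

\begin{proof}[Proof of part (a)]
Find the components in topological order, as in Theorem~\ref{t:upper}. On the first component set $U_j=0$ and $\lambda_j=1$. For each later component $C$, let $P$ be the union of the earlier ones. There is no edge from $C$ to $P$, so $\bm r_j\cdot\bm x_i>1$ for $j\in C$ and $i\in P$. Define
\[
U_C=\min_{j\in C}\ \min_{i\in P}\ \{U_i+\lambda_i(\bm r_i\cdot\bm x_j-1)\},
\]
and for $j\in C$ put
\[
U_j=U_C,\qquad
\lambda_j=\max\Big\{1,\ \max_{i\in P}\frac{U_i-U_C}{\bm r_j\cdot\bm x_i-1}\Big\}.
\]
We check \eqref{e:afriat} for a pair $(i,j)$. If $i$ and $j$ share a component, then $U_i=U_j$, and GARP gives $\bm r_i\cdot\bm x_j\ge1$. If $i$ is in an earlier component than $j$, the inequality follows from the definition of $U_j$. If $i$ is in a later component, it follows from the definition of $\lambda_i$.

The inner minimum in $U_C$ is that of a linear function of the points $(\lambda_i\bm r_i,\ U_i-\lambda_i)\in\R^{K+1}$, $i\in P$. It is a query of the type in Lemma~\ref{l:opt}, after changing sign and taking $\theta_0$ to be the value at any one point. In the definition of $\lambda_j$, the ratio exceeds $\theta$ if and only if
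\[
U_i-\theta\,\bm r_j\cdot\bm x_i>U_C-\theta .
\]
This is an open halfspace condition on the points $(\bm x_i,U_i)\in\R^{K+1}$. We keep one structure for each of these two point sets, and insert the points of $C$ once $C$ has been processed. There are at most $T$ insertions and $T$ queries on each, so Lemma~\ref{l:opt} gives the bound.
\end{proof}

\begin{proof}[Proof of part (b)]
If $e$-GARP holds, it holds for all smaller $e$. It also holds for all sufficiently small $e$, since the graph then has no edges. The graph and its strict edges change only when $e$ passes one of the ratios $\bm p_i\cdot\bm x_j/\bm p_i\cdot\bm x_i$. Hence $e^*$ is either one or such a ratio, and so is a fraction with denominator at most $Q=KH^2$.

Two distinct fractions of this kind differ by at least $Q^{-2}$. Bisection, using $O(\log Q)$ tests of $e$-GARP, confines $e^*$ to a closed interval shorter than $Q^{-2}$. Then $e^*$ is the only fraction in that interval with denominator at most $Q$. The continued fraction algorithm finds it in $O(\log Q)$ further steps.
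\end{proof}

\end{document}
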